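\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cf}{cf}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Covering a large cube by a few small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the number of nowhere dense sets needed to cover
$2^\kappa$ can depend on $\kappa$. In particular it can take any finite
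number of values, which settles the case left open by Landver. This number
never drops at a singular cardinal, although the corresponding number for
null sets may do so.
\end{abstract}

\maketitle

\section{Introduction}

By the Baire category theorem, a Cantor cube $2^\kappa$ is not a union of
countably many nowhere dense sets. The least number of nowhere dense sets
which do cover it is its \emph{Baire number} $\cov(\cM_\kappa)$.\footnote{For
infinite $\kappa$, $\cM_\kappa$ is the ideal of meager subsets of $2^\kappa$
and $\cN_\kappa$ is the null ideal of the usual product measure.} Larger cubes
are easier to cover, so there are only finitely many different Baire numbers.
Miller \cite{Mi} showed that $\cov(\cM_\omega)$ has uncountable cofinality,
while $\cov(\cM_{\omega_1})$ can be $\aleph_\omega$. Landver \cite{La}
considered the ${<}\tau$-box topologies for regular $\tau$, and showed that
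for $\tau>\omega$ any finite number of values can occur. For the product
topology, $\tau=\omega$, only models with one or two values were available,
and he left that case open.

We settle it by describing all possible behaviors of the function
$\kappa\mapsto\cov(\cM_\kappa)$. A \emph{pattern} consists of infinite
cardinals
\[
\omega=\kappa_0<\kappa_1<\dots<\kappa_m
\quad\text{and}\quad
\lambda_0>\lambda_1>\dots>\lambda_m .
\]
We put $\kappa_{m+1}=\infty$. A function has this pattern if its value is
$\lambda_i$ whenever $\kappa_i\le\kappa<\kappa_{i+1}$. The pattern is
\emph{admissible} if every $\kappa_i$ is regular, $\lambda_m\ge\kappa_m$, and
$\cf(\lambda_0)>\omega$.

\begin{theorem}\label{main}
$(a)$ In $ZFC$, the pattern of $\kappa\mapsto\cov(\cM_\kappa)$ is admissible.

$(b)$ Under $GCH$, every admissible pattern is the pattern of
$\kappa\mapsto\cov(\cM_\kappa)$ in some cofinality preserving generic
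extension.

$(c)$ Part $(b)$ also holds for $\kappa\mapsto\cov(\cN_\kappa)$. But this
function, unlike the first, can drop at a singular cardinal.
\end{theorem}

For example, for each $m\ge1$ it is consistent that
$\cov(\cM_{\aleph_i})=\aleph_{2m-i}$ for all $i\le m$ and
$2^{\aleph_0}=\aleph_{2m}$. By $(a)$, no smaller continuum allows $m+1$ values.

Our starting point is the method by which Gitik and Golshani
\cite[Theorem 2.1]{GG} obtain many Cohen reals over a small model from a few
over a larger one. They cut the index set into blocks, and make the pieces
jointly generic by reading them from positions chosen by auxiliary Cohen
reals. In Section 2 we use one such position for each block. This shows that a
generic point of a cube can be assembled from generic points for the blocks and
one for the set of blocks, so that drops can occur only at regular cardinals.
In Section 3 we produce drops by supplying the blocks and preventing their
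assembly. The forcing there is a version, with several sizes of supports, of
the product used by Fuchino, Shelah and Soukup \cite{FSS} to obtain the stick
principle together with Martin's axiom for countable posets and a large
continuum.

For the general theory of these numbers see \cite{Kr} and \cite[\S523]{Fr}.
Brendle \cite{Br} proved that $\add(\cN_\omega)\le\cov(\cM_\kappa)$ for all
$\kappa$, and built a model of $\clubsuit$ with $\cov(\cN_\omega)$ large, which
is a precedent for the measure case of Section 3.\footnote{An appendix of
\cite{Br} solves a problem from \cite{Kr}. We were unable to consult it, and
claim no priority for any particular pattern that it may contain. We know of no
earlier classification.}

\section{Cubes with the same Baire number}

The restrictions in Theorem \ref{main}$(a)$ will come from a general statement
about partitions into blocks.

\begin{theorem}\label{glue}
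Suppose that:

$(a)$ $\rho\le\kappa\le\theta$ are infinite cardinals,

$(b)$ $\langle A_i:i<\rho\rangle$ is a partition of $\kappa$ into infinite sets,

$(c)$ $\theta<\cov(\cM_{|A_i|})$ for every $i<\rho$,

$(d)$ $\theta<\cov(\cM_\rho)$.

Then $\theta<\cov(\cM_\kappa)$.
\end{theorem}

\begin{notation}
$\CC(I)$ is the set of finite partial functions from $I$ to $2$, ordered by
reverse inclusion. A function \emph{meets} $D\subseteq\CC(I)$ if it extends a
member of $D$. Thus $\theta<\cov(\cM_{|I|})$ if and only if any $\theta$ dense
subsets of $\CC(I)$ are met by a single point of $2^I$.
\end{notation}

\begin{proof}[Proof of Theorem \ref{glue}]
Let $\mathcal D$ be a family of at most $\theta$ dense subsets of
$\CC(\kappa)$. We shall attach a real $r_\alpha\in2^\omega$ to each
$\alpha<\kappa$. A partial function $h$ from $\rho$ to $\omega$ then determines
a partial function $x_h$ from $\kappa$ to $2$ by
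\[
x_h(\alpha)=r_\alpha(h(i))\qquad(i\in\dom(h),\ \alpha\in A_i).
\]

\begin{lemma}\label{columns}
The reals $r_\alpha$ can be chosen so that:

$(1)$ for all $i<\rho$ and $e\in\CC(A_i)$ there is $k<\omega$ with
$r_\alpha(k)=e(\alpha)$ for all $\alpha\in\dom(e)$,

$(2)$ for all finite $h$, all $D\in\mathcal D$ and all
$e\in\CC(\kappa\setminus\dom(x_h))$, some $d\in D$ extends $e$ and is
compatible with $x_h$.
\end{lemma}

\begin{proof}
We treat the blocks in increasing order. For $h=\emptyset$, $(2)$ says that $D$
is dense. Suppose that the blocks below $i$ have been treated, and that $(2)$
holds whenever $\dom(h)\subseteq i$. For such $h$, for $D\in\mathcal D$ and for
$e\in\CC(\kappa\setminus(\dom(x_h)\cup A_i))$, let
\[
E(h,D,e)=\{d\res A_i: d\in D,\ d\supseteq e,\ d\text{ is compatible with }x_h\}.
\]
Applying $(2)$ to $e\cup e'$ for $e'\in\CC(A_i)$, we see that this set is dense
in $\CC(A_i)$.

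We want $(1)$ to hold for $i$, and we want
$\langle r_\alpha(k):\alpha\in A_i\rangle$ to meet every $E(h,D,e)$ for every
$k<\omega$. This amounts to meeting at most $\theta$ dense subsets of
$\CC(A_i\times\omega)$, which is possible by $(c)$. Then $(2)$ holds whenever
$\dom(h)\subseteq i+1$. As $h$ is finite, nothing has to be checked at limit
stages.
\end{proof}

It remains to choose the positions. For $D\in\mathcal D$ let $F_D$ be the set
of finite $h$ such that $x_h$ meets $D$. Every finite $h$ has an extension in
$F_D$. Indeed, by $(2)$ some $d\in D$ is compatible with $x_h$. For each of the
finitely many $i\notin\dom(h)$ with $A_i\cap\dom(d)\ne\emptyset$, define $h(i)$
by applying $(1)$ to $d\res A_i$.

For a partial function $y$ from $\rho\times\omega$ to $2$, put $h_y(i)=k$ if
$y(i,k)=1$ and $y(i,k')=0$ for all $k'<k$. Any $y\in\CC(\rho\times\omega)$ can
be extended so that $h_y$ is defined at every $i$ mentioned by $y$, and after
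that we can give $h_y$ arbitrary values at finitely many other points. Hence
the sets
\[
\{y:h_y\in F_D\}\quad(D\in\mathcal D),\qquad
\{y:i\in\dom(h_y)\}\quad(i<\rho)
\]
are dense in $\CC(\rho\times\omega)$. By $(d)$ some $y\in2^{\rho\times\omega}$
meets them all. Then $x_{h_y}\in2^\kappa$ meets every member of $\mathcal D$.
\end{proof}

Before applying the theorem we record two well-known facts.

\begin{lemma}\label{basic}
Let $\cK$ be $\cM$ or $\cN$.

$(a)$ If $\kappa\le\kappa'$, then
$\aleph_1\le\cov(\cK_{\kappa'})\le\cov(\cK_\kappa)\le2^{\aleph_0}$.

$(b)$ If $\cov(\cK_\kappa)=\theta$, then $\cov(\cK_\theta)\le\theta$.
\end{lemma}

\begin{proof}
For $(a)$, cover $2^\omega$ by singletons and pull covers back along
projections. For $(b)$, every member of $\cK_\kappa$ is contained in one which
depends on countably many coordinates. So there is a cover by $\theta$ sets
which together depend on at most $\theta$ coordinates.
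\end{proof}

\begin{theorem}\label{restr}
If $\kappa$ is singular, then
$\cov(\cM_\kappa)=\min\{\cov(\cM_\nu):\omega\le\nu<\kappa\}$. Moreover, the
pattern of $\kappa\mapsto\cov(\cM_\kappa)$ is admissible.
\end{theorem}

\begin{proof}
Suppose that $\kappa>\omega$ and that $\theta=\cov(\cM_\kappa)$ is smaller than
$\cov(\cM_\nu)$ for all infinite $\nu<\kappa$. By Lemma \ref{basic}$(b)$,
$\theta\ge\kappa$. If $\kappa$ were singular, we could split it into
$\cf(\kappa)$ infinite blocks of size less than $\kappa$, and Theorem
\ref{glue} would give $\theta<\theta$. So $\kappa$ is regular. The remaining
requirement, $\cf(\cov(\cM_\omega))>\omega$, is Miller's theorem \cite{Mi}.
\end{proof}

\section{Models with many Baire numbers}

We now show that there are no further restrictions. Category and measure are
treated together.

\begin{theorem}\label{force}
Suppose that $V$ satisfies $GCH$, and let $\cK$ be $\cM$ or $\cN$. Given an
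admissible pattern, there is a cofinality preserving generic extension in which
$2^{\aleph_0}=\lambda_0$ and $\cov(\cK_\kappa)=\lambda_i$ whenever $i\le m$ and
$\kappa_i\le\kappa<\kappa_{i+1}$.
\end{theorem}

We shall add $\lambda_i$ bits of the $i$-th kind. A condition may reserve fewer
than $\kappa_{i+1}$ of them, and an extension may fix only finitely many more of
the reserved bits. So a reserved block behaves generically, which gives the
lower bounds. On the other hand, an extension may fix infinitely many bits which
were not reserved before. This lets a single condition act on infinitely many
blocks along a countable set of $V$, the situation which hypothesis $(e)$ of
\cite[Theorem 2.1]{GG} serves to exclude. It gives the upper bounds.

\begin{notation}
Fix disjoint sets $I_i$ of size $\lambda_i$ for $i\le m$. Let
$U_j=\bigcup_{i\ge j}I_i$ and $I=U_0$. A subset of $2^I$ is \emph{based on}
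$a\subseteq I$ if it has the form $\{z:z\res e\in C\}$, where $e\subseteq a$ is
countable and $C\subseteq2^e$ is Borel. In generic extensions such sets are
reinterpreted through their codes.

For a partial function $s$ from $I$ to $2$, let $[s]=\{z\in2^I:s\subseteq z\}$.
Let $\mu_s$ be the product measure which follows $s$ on $\dom(s)$ and is uniform
on every other coordinate. A set $C$ is \emph{$s$-small} if either $\cK=\cM$
and $C\cap[s]$ is meager in $[s]$, or $\cK=\cN$ and $\mu_s(C)=0$.
\end{notation}

\begin{definition}
A condition in $\PP$ is a triple $p=(a_p,s_p,B_p)$, where

$(1)$ $I_m\subseteq a_p\subseteq I$, and $|a_p\cap I_i|<\kappa_{i+1}$ for $i<m$,

$(2)$ $s_p$ is a partial function from $a_p$ to $2$, and $s_p\res I_m$ is finite,

$(3)$ $B_p$ is a closed set based on $a_p$ with $\mu_{s_p}(B_p)>0$; if
$\cK=\cM$ we require that $B_p=2^I$.

We put $q\le p$ if $a_q\supseteq a_p$, $s_q\supseteq s_p$, $B_q\subseteq B_p$,
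and $(s_q\setminus s_p)\res a_p$ is finite.

For $j\le m$, we put $q\le_j p$ if in addition $a_q\setminus a_p\subseteq U_j$,
$s_q\res a_p=s_p$ and $B_q=B_p$.
\end{definition}

The weakest condition is $(I_m,\emptyset,2^I)$, and $\le_m$ is equality. Since
the $\kappa_i$ are regular, a $\le_j$-decreasing sequence of length less than
$\kappa_{j+1}$ has a $\le_j$-lower bound, obtained by taking unions in the first
two coordinates. We call it the \emph{union} of the sequence.

Let $G$ be $\PP$-generic over $V$, and let $g=\bigcup_{p\in G}s_p$.

\begin{lemma}\label{gen}
$(a)$ $g\in2^I$, and $g\in B_p$ for every $p\in G$.

$(b)$ If $C$ is based on $a_p$ and is $s_p$-small, then $p\Vdash\dot g\notin C$.

$(c)$ Suppose that $r\in G$, $q\in\PP$, $a_q\subseteq a_r$, and
$s_q=(s_r\res a_q)\cup u$ with $u$ finite. Then $q\in G$ if and only if
$g\in B_q\cap[u]$.
\end{lemma}

\begin{proof}
$(a)$ Any coordinate can be added to $\dom(s_p)$, since one of its two values
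keeps $B_p$ positive. If $p\in G$ and $g\notin B_p$, then $[u]\cap B_p=\emptyset$
for some finite $u\subseteq g$. Some $q\le p$ in $G$ has $u\subseteq s_q$, and
then $\mu_{s_q}(B_q)=0$, which is impossible.

$(b)$ If $q\le p$, then $s_q$ fixes only finitely many new coordinates in $a_p$,
so $C$ is $s_q$-small. If $\cK=\cN$, shrink $B_q$ to a closed set of positive
measure disjoint from $C$, and use $(a)$. If $\cK=\cM$, cover $C\cap[s_p]$ by
countably many closed sets based on $a_p$ which are nowhere dense in $[s_p]$.
Each of them can be avoided by a finite extension of $s_q$ inside $a_p$.

$(c)$ One direction follows from $(a)$. For the other, suppose that $r'\le r$
forces $\dot g\in B_q\cap[u]$. Extending $r'$, we may assume that
$u\subseteq s_{r'}$. We have $\mu_{s_{r'}}(B_{r'}\cap B_q)>0$: this is trivial
for $\cK=\cM$, and follows from $(a)$ and $(b)$ for $\cK=\cN$. Then
$(a_{r'},s_{r'},B_{r'}\cap B_q)$ extends both $r'$ and $q$.
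\end{proof}

The next construction will be used for the preservation of cofinalities and
again for the upper bounds.

\begin{definition}
Let $j\le m$ and let $\delta\le\kappa_{j+1}$ be an ordinal. A \emph{$j$-run}
from $p$ is a sequence $\langle p_\xi,q_\xi:\xi<\delta\rangle$ such that
$p_0=p$, $q_\xi\le p_\xi$, unions are taken at limit stages, and
$p_{\xi+1}\le_j p_\xi$ is given by
\[
a_{p_{\xi+1}}=a_{p_\xi}\cup(a_{q_\xi}\cap U_j),\qquad
s_{p_{\xi+1}}=s_{p_\xi}\cup
s_{q_\xi}\res(a_{p_{\xi+1}}\setminus a_{p_\xi}).
\]
Its $\xi$-th \emph{remainder} is the finite function
$t_\xi=(s_{q_\xi}\setminus s_{p_\xi})\res(a_{p_\xi}\cap U_j)$.
\end{definition}

\begin{lemma}\label{run}
Given a $j$-run from $p$ of length $\delta$ and a set $X\subseteq\delta$ with
$|X|>\kappa_j$, there are an uncountable $Y\subseteq X$ and a partial function
$s\supseteq s_p$ from $I$ to $2$ such that for every $\xi\in Y$,
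\[
s_{q_\xi}\text{ is the disjoint union of }s\res a_{q_\xi}\text{ and }t_\xi.
\tag{$*$}
\]
\end{lemma}

\begin{proof}
Let $L=I\setminus U_j$. The sets $a_{q_\xi}\cap L$ have size less than
$\kappa_j$, and $\kappa_j^{<\kappa_j}=\kappa_j$. So there is $Y\subseteq X$ of
size $\kappa_j^+$ on which they form a $\Delta$-system, and on which the partial
functions $s_{q_\xi}$ have the same restriction to the root. Let
\[
s=\bigcup_{\xi<\delta}s_{p_\xi}\res U_j\ \cup\ \bigcup_{\xi\in Y}s_{q_\xi}\res L.
\]
Fix $\xi\in Y$. On $a_{q_\xi}\cap L$, the function $s$ coincides with
$s_{q_\xi}$. On $a_{q_\xi}\cap U_j=a_{p_{\xi+1}}\cap U_j$ it coincides with
$s_{p_{\xi+1}}$, since $\le_j$-extensions fix no reserved
coordinate.\footnote{We may omit the last element of $\delta$, if there is one,
from $X$.} There $s_{p_{\xi+1}}$ is $s_{q_\xi}\setminus t_\xi$.
\end{proof}

\begin{lemma}\label{predense}
Let $\rho$ be regular with $\kappa_j\le\rho<\kappa_{j+1}$, let $p\in\PP$, and
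let $D_\eta$, $\eta<\rho$, be dense open sets. There are $r\le_j p$ and sets
$E_\eta\subseteq D_\eta$ of size at most $\rho$, predense below $r$, such that
every $q\in E_\eta$ satisfies $q\le r$ and $a_q\cap U_j=a_r\cap U_j$.
\end{lemma}

\begin{proof}
Consider first one dense open set $D$. Build a $j$-run from $p$ by choosing, for
as long as possible, $q_\xi\in D$ below $p_\xi$ and incompatible with all
earlier $q_\zeta$.

We claim that this stops before $\rho^+$. Otherwise take $Y$ and $s$ from Lemma
\ref{run} with $X=\rho^+$. By $(*)$, for $\xi\in Y$,
\[
\mu_s(B_{q_\xi}\cap[t_\xi])=2^{-|t_\xi|}\mu_{s_{q_\xi}}(B_{q_\xi})>0.
\]
As $Y$ is uncountable, two of these sets, say those indexed by $\xi\neq\zeta$,
have an intersection of positive measure. Then $t_\xi$ and $t_\zeta$ are
compatible, and $(*)$ shows that
\[
(a_{q_\xi}\cup a_{q_\zeta},\ s_{q_\xi}\cup s_{q_\zeta},\
B_{q_\xi}\cap B_{q_\zeta})
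\]
is a condition extending $q_\xi$ and $q_\zeta$. This is a contradiction. If the
construction stops at $\delta$, then $\{q_\xi:\xi<\delta\}$ is predense below
$p_\delta$.

Now treat the sets $D_\eta$ one after another, starting each run where the
previous one stopped and taking unions at limits. Since $\rho<\kappa_{j+1}$, we
end with a condition $r\le_j p$. If $q=q_\xi$ occurs in one of the runs, then
$r\le_j p_{\xi+1}$ and $a_q\cap a_r=a_{p_{\xi+1}}$. Hence
$(a_q\cup a_r,s_q\cup s_r,B_q)$ is a condition, and it is the greatest lower
bound of $q$ and $r$. Let $E_\eta$ consist of these conditions for the $q$ in
the $\eta$-th run.
\end{proof}

\begin{lemma}\label{pres}
$(a)$ $\PP$ preserves cofinalities.

$(b)$ Every dense open set has a predense subset of size at most $\kappa_m$.

$(c)$ Let $\dot h$ be a name for a function from $\omega$ to $V$. For a dense
open set of $r$ there are in $V$ a countable $e\subseteq a_r$, a countable set
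$Z$ and a Borel map $F:2^e\to Z^\omega$ such that
$r\Vdash\dot h=F(\dot g\res e)$.

$(d)$ $2^{\aleph_0}\le\lambda_0$ in $V[G]$.
\end{lemma}

\begin{proof}
$(a)$ By Lemma \ref{predense}, if $\rho$ is regular in $V$, then the range of
any function from $\rho$ to the ordinals in $V[G]$ is covered by a set of $V$
of size $\rho$ in $V$.

$(b)$ Apply Lemma \ref{predense} to the weakest condition with $\rho=\kappa_m$.

$(c)$ Apply Lemma \ref{predense} with $\rho=\omega$ and $j=0$, where $D_n$ is the
set of conditions deciding $\dot h(n)$. Each $q\in E_n$ has $a_q=a_r$ and
$s_q=s_r\cup u_q$ with $u_q$ finite. All the sets $B_q\cap[u_q]$ depend on one
countable set $e\subseteq a_r$. Enumerate each $E_n$, and let $F(z\res e)(n)$ be
the value decided by the first $q\in E_n$ with $z\in B_q\cap[u_q]$. If there is
no such $q$, use the first member of $E_n$. By Lemma \ref{gen}$(c)$, $F$ is as
required.

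$(d)$ By $(c)$ there are at most $(\lambda_0^{\aleph_0})^V=\lambda_0$ reals.
\end{proof}

\begin{lemma}\label{lower}
If $i\le m$ and $\kappa<\kappa_{i+1}$, then $\cov(\cK_\kappa)\ge\lambda_i$ in
$V[G]$.
\end{lemma}

\begin{proof}
Let $\dot N_\zeta$, for $\zeta<\theta<\lambda_i$, be names for members of
$\cK_\kappa$. We show that these sets do not cover $2^\kappa$. By Lemma
\ref{basic}$(b)$ it is enough to do so when $\kappa\le\theta$. We may also
assume that $\lambda_i>\kappa_m$. Otherwise $i=m\ge1$ and
$\kappa\le\theta<\kappa_m$, and we can replace $i$ by $m-1$.

Every member of $\cK_\kappa$ is contained in a set coded by a sequence
$\langle t_{n,k}:n,k<\omega\rangle$ in $\CC(\kappa)$, in the following sense.
Let $O_n=\bigcup_k\{x\in2^\kappa:t_{n,k}\subseteq x\}$. For $\cK=\cM$, a code
must have every $O_n$ dense, and it codes the complement of $\bigcap_nO_n$. For
$\cK=\cN$, a code must have $O_n$ of measure at most $2^{-n}$, and it codes
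$\bigcap_nO_n$. For sequences in $\CC(d)$ with $d$ countable, being a code is a
Borel condition.

So by Lemma \ref{pres}$(b),(c)$, for each $\zeta$ there is a predense set
$E_\zeta$ of size at most $\kappa_m$ with the following property. For each
$r\in E_\zeta$ there are countable sets $e\subseteq a_r$ and $d\subseteq\kappa$,
and a Borel set $W\subseteq2^e\times2^d$ all of whose vertical sections are
meager (respectively null), such that
\[
r\Vdash\dot N_\zeta\subseteq\{x:(\dot g\res e,x\res d)\in W\}.
\]
Namely, $(y,x)\in W$ if $F(y)$ is a code and $x$ belongs to the set it codes.
Let $J$ be the union of all these sets $e$. Then
$|J|\le\theta\cdot\kappa_m<\lambda_i$.

Given $p$, choose an injection $f:\kappa\to I_i\setminus(J\cup\dom(s_p))$. Since
$\kappa<\kappa_{i+1}$, the triple $p'=(a_p\cup\ran(f),s_p,B_p)$ is a condition
below $p$. We claim that $p'$ forces $\dot g\circ f\notin\dot N_\zeta$ for every
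$\zeta$.

It suffices to check that this is forced by each common extension $q$ of $p'$
and some $r\in E_\zeta$. Let $e,d,W$ be attached to $\zeta$ and $r$. The set
\[
C=\{z\in2^I:(z\res e,(z\circ f)\res d)\in W\}
\]
is based on $a_q$. Now $e$ is disjoint from $\ran(f)$, and $s_q\res\ran(f)$ is
finite. So $C$ is $s_q$-small, by the Kuratowski--Ulam theorem or by Fubini's
theorem. By Lemma \ref{gen}$(b)$, $q\Vdash\dot g\notin C$, as required.
\end{proof}

\begin{lemma}\label{upper}
If $1\le i\le m$, then $\cov(\cK_{\kappa_i})\le\lambda_i$ in $V[G]$.
\end{lemma}

\begin{proof}
We first describe the cover. If $\cf(\lambda_i)=\omega$, write $U_i$ as an
increasing union of sets $U^k$, $k<\omega$, of size less than $\lambda_i$. Note
that in this case $\kappa_i<\lambda_i$. Otherwise let $U^k=U_i$ for all $k$. In
$V$, let $S$ be the set of all sequences
$\sigma=\langle\xi_n,u_n:n<\omega\rangle$ such that the $\xi_n<\kappa_i$ are
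distinct and all the $u_n$ belong to a single $\CC(U^k)$. By $GCH$,
$|S|\le\lambda_i$.

In $V[G]$, let $Z_\sigma=\{n:u_n\subseteq g\}$. If $Z_\sigma$ is finite, put
$N_\sigma=\emptyset$. Otherwise let $N_\sigma$ be the set of
$x\in2^{\kappa_i}$ for which the sequence
$\langle x(\xi_n):n\in Z_\sigma\rangle$
\begin{itemize}
\item is constant, if $\cK=\cM$,
\item does not have limiting frequency $1/2$, if $\cK=\cN$.
\end{itemize}
In both cases $N_\sigma\in\cK_{\kappa_i}$. Given $p$ and a name $\dot x$ for a
point of $2^{\kappa_i}$, we shall find $\sigma\in S$ and an extension of $p$
forcing $\dot x\in\dot N_\sigma$.

Build an $(i-1)$-run from $p$ of length $\kappa_i$, in which $q_\xi$ decides
$\dot x(\xi)$ and $\mu_{s_{q_\xi}}(B_{q_\xi})>3/4$. The last requirement can be
met by fixing finitely many more coordinates, by the Lebesgue density theorem.

If $\xi$ is a limit ordinal, then $\dom(t_\xi)\subseteq a_{p_\eta}$ for some
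$\eta<\xi$. By Fodor's lemma one $\eta$ works for stationarily many $\xi$. Since
$|a_{p_\eta}\cap I_{i-1}|<\kappa_i$, there is $X\subseteq\kappa_i$ of size
$\kappa_i$ on which $t_\xi\res I_{i-1}$ is constant. Take $Y\subseteq X$ and $s$
from Lemma \ref{run}. Shrinking the uncountable set $Y$, we find $\varepsilon<2$,
$k,l<\omega$ and a finite function $t$ such that for $\xi\in Y$:
\begin{itemize}
\item $q_\xi\Vdash\dot x(\xi)=\varepsilon$,
\item $t\subseteq t_\xi$, and the functions $t_\xi\setminus t$ have pairwise
disjoint domains of size $l$,
\item these domains are contained in $U^k$.
\end{itemize}
For the last item, note that the domains are contained in $U_{i-1}$, and that
they avoid $I_{i-1}$ by the choice of $X$.

Choose distinct $\xi_n\in Y$ for $n<\omega$, and write $q^n=q_{\xi_n}$,
$B_n=B_{q^n}$ and $u_n=t_{\xi_n}\setminus t$. This defines $\sigma\in S$. Let
\[
a=\bigcup_{n<\omega}a_{q^n},\qquad r=(a,\ (s\res a)\cup t,\ B_p).
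\]
By $(*)$, $s_{q^n}$ is the disjoint union of $s_r\res a_{q^n}$ and $u_n$. In
particular $s_r\res I_m$ is finite, and
$\mu_{s_r}(B_p)\ge\mu_{s_r}(B_0\cap[u_0])>0$. As $\kappa_1,\dots,\kappa_m$ are
regular and uncountable, $r$ is a condition. Also
$s_p\subseteq s_r\res a_p\subseteq s_{q^0}$, so $r\le p$. By Lemma
\ref{gen}$(c)$, for every $n$,
\[
r\Vdash\text{``if }\dot g\in B_n\cap[u_n]\text{, then }
\dot x(\xi_n)=\varepsilon\text{''}.
\tag{$**$}
\]

{\bf Case 1.} $\cK=\cM$. The domains of the $u_n$ are pairwise disjoint subsets
of $a_r\setminus\dom(s_r)$. An extension of $r$ fixes coordinates in only
finitely many of them, so $r$ forces that $\dot Z_\sigma$ is infinite. Since
$B_n=2^I$, $(**)$ gives $r\Vdash\dot x\in\dot N_\sigma$.

{\bf Case 2.} $\cK=\cN$. Under $\mu_{s_r}$ the events $[u_n]$ are independent
and have probability $2^{-l}$, while $[u_n]\setminus B_n$ has probability less
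than $2^{-l}/4$. Let $C$ be the set of $z\in2^I$ such that
\[
\lim_{N}\frac{|\{n<N:z\in[u_n]\}|}{N}=2^{-l},\qquad
\liminf_{N}\frac{|\{n<N:z\in[u_n]\setminus B_n\}|}{N}\le\frac{2^{-l}}4 .
\]
The first condition holds almost surely by the strong law of large numbers, and
the second holds with positive probability by Fatou's lemma. Moreover, $C$ is
based on $a_r$, and $C\subseteq\bigcup_nB_n\subseteq B_p$. So we can extend $r$
by replacing $B_p$ with a closed subset of $C$ of positive measure. This
extension forces $\dot g\in C$. By $(**)$, it forces that $\varepsilon$ has
upper frequency at least $3/4$ in the infinite sequence
$\langle\dot x(\xi_n):n\in\dot Z_\sigma\rangle$. Hence it forces
$\dot x\in\dot N_\sigma$.
\end{proof}

By Lemma \ref{pres}$(d)$ we also have
$\cov(\cK_\omega)\le2^{\aleph_0}\le\lambda_0$. Since $\cov(\cK_\kappa)$ is
nonincreasing in $\kappa$, Lemmas \ref{lower} and \ref{upper} now give Theorem
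\ref{force}.

\section{Models with a drop for measure at a singular cardinal}

Finally we show that Theorem \ref{glue} has no counterpart for null sets.

\begin{theorem}\label{sing}
Suppose that $\aleph_0<\kappa\le2^{\aleph_0}<\lambda$ in $V$, and that $\lambda$
is regular. Then there is a c.c.c.\ extension in which
$\cov(\cN_\nu)\ge\lambda$ for all infinite $\nu<\kappa$, but
$\cov(\cN_\kappa)\le(2^{\aleph_0})^V$.
\end{theorem}

\begin{proof}
Let $\langle\PP_\alpha,\dot\QQ_\beta:\alpha\le\lambda,\ \beta<\lambda\rangle$ be
the finite support iteration in which $\dot\QQ_\beta$ is the measure algebra of
$2^{\nu_\beta}$. Here the $\nu_\beta$ are infinite cardinals below $\kappa$, and
each such cardinal occurs cofinally often. Fewer than $\lambda$ null subsets of
$2^\nu$ are contained in null sets coded in one intermediate model, and a later
generic point of $2^\nu$ avoids them. So $\cov(\cN_\nu)\ge\lambda$ for
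$\nu<\kappa$.

We use the theorem of Dow and Stepr\=ans \cite{DS}: if $\nu\le2^{\aleph_0}$ and
$n<\omega$, then the nonzero elements of the measure algebra of $2^\nu$ can be
divided into countably many pieces, so that any $n+1$ members of one piece have
a nonzero meet. Fix names $\dot Q_{\beta,n,k}$, $k<\omega$, for such pieces of
$\dot\QQ_\beta$. Call a condition $w$ \emph{$n$-determined} if there is a
function $h_w$ on its support such that
$w\res\beta\Vdash w(\beta)\in\dot Q_{\beta,n,h_w(\beta)}$ for all $\beta$ in the
support. By induction on the largest element of the support, the $n$-determined
conditions are dense in every $\PP_\alpha$.

A \emph{$\nu$-coloring}, for an infinite cardinal $\nu<\kappa$, is a function
$c:\omega\times\kappa\to\nu$. A \emph{test} is a sequence
$v=\langle v_n:n<\omega\rangle$ with $v_n\in[\kappa]^{n+1}$. It \emph{catches}
$c$ if $c(n,\cdot)$ is constant on $v_n$ for infinitely many $n$. The next lemma
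follows the usual scheme of preservation proofs for finite support iterations.

\begin{lemma}\label{catch}
Let $M\prec H(\chi)$ be countable, with $\chi$ large, and let it contain all the
objects above. Suppose that $v\in V$ is a test, that every $v_n$ belongs to $M$,
and that $v$ catches every coloring in $M$. If $\alpha\le\lambda$ and
$\nu<\kappa$ are in $M$, and $\dot c\in M$ is a $\PP_\alpha$-name for a
$\nu$-coloring, then $\PP_\alpha$ forces that $v$ catches $\dot c$.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha\in M$, the case $\alpha=0$ being the
hypothesis. Let $\varphi_n$ say that $\dot c(n,\cdot)$ is constant on $v_n$.

{\bf Case 1.} $\alpha=\beta+1$. Work in $V[G_\beta]$. The value of
$\dot c(n,\xi)$ is given by a measurable function on $2^{\nu_\beta}$ with
countable range. Let $c'(n,\xi)$ be a function from $2^{\nu_\beta}$ to $\nu$
which depends on finitely many coordinates, and which agrees with it outside a
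set of measure less than $2^{-n}/(n+1)$. There are only $\nu\cdot\nu_\beta<\kappa$
such functions, so we may regard $c'$ as a coloring. By elementarity we can take
its name in $M$, and so $v$ catches $c'$.

Whenever $c'(n,\cdot)$ is constant on $v_n$, the Boolean value of $\varphi_n$
has measure at least $1-2^{-n}$. So every condition of $\QQ_\beta$ is compatible
with $\varphi_n$ for arbitrarily large $n$, as required.

{\bf Case 2.} $\alpha$ is a limit. Suppose that $p\in\PP_\alpha$ forces
$\neg\varphi_n$ for all $n\ge n_0$. Let $\delta=\sup(M\cap\alpha)$. Each
$\varphi_n$ is decided by a maximal antichain in $M$. This antichain is
countable, so it is contained in $M$, and the supports of its members are
contained in $\delta$. Thus $p\res\delta$ already forces $\neg\varphi_n$ for all
$n\ge n_0$. So we may assume that $p\in\PP_\beta$ for some $\beta\in M\cap\alpha$.

Work in $V[G_\beta]$ with $p\in G_\beta$. For all $n$ and $\xi$ choose an
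$n$-determined $w_{n,\xi}\in\PP_\alpha$ which decides $\dot c(n,\xi)$ and has
$w_{n,\xi}\res\beta\in G_\beta$. The union $T$ of their supports has size at most
$\kappa\le2^{\aleph_0}$. By the Hewitt--Marczewski--Pondiczery theorem,
$\omega^T$ has a dense subset $\{H_k:k<\omega\}$. Let $c'(n,\xi)$ record the
value decided by $w_{n,\xi}$, together with the least $k$ such that
$h_{w_{n,\xi}}\subseteq H_k$. Again $c'$ may be regarded as a $\nu$-coloring with
a name in $M$. So $c'(n,\cdot)$ is constant on $v_n$ for some $n\ge n_0$.

Choose $p'\le p$ in $G_\beta$ below all $w_{n,\xi}\res\beta$ for $\xi\in v_n$.
Continue $p'$ by taking the meet of these $n+1$ conditions at each coordinate in
$[\beta,\alpha)$. The meets are forced to be nonzero, since the functions
$h_{w_{n,\xi}}$ are compatible. The resulting extension of $p$ forces
$\varphi_n$, a contradiction.
\end{proof}

Every such $M$ has a test as in the lemma. Indeed, enumerate the colorings in
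$M$ as $\langle c_n:n<\omega\rangle$, each appearing infinitely often. Since
$c_n(n,\cdot)$ has an infinite color class, we can choose
$v_n\in[\kappa]^{n+1}\cap M$ on which it is constant.

In the final model, for each test $v\in V$ let
\[
N_v=\{x\in2^\kappa: x\text{ is constant on }v_n\text{ for infinitely many }n\}.
\]
This set is null by the Borel--Cantelli lemma. Given a name $\dot x$ for a point
of $2^\kappa$, take $M$ containing it, and apply Lemma \ref{catch} with
$\alpha=\lambda$ to the coloring $(n,\xi)\mapsto\dot x(\xi)$. We get $v\in V$
such that $\dot x$ is forced into $N_v$. So the sets $N_v$ cover $2^\kappa$, and
there are at most $(\kappa^{\aleph_0})^V=(2^{\aleph_0})^V$ of them.
\end{proof}

Starting from $2^{\aleph_0}=\aleph_{\omega+1}$, with $\kappa=\aleph_\omega$ and
$\lambda=\aleph_{\omega+2}$, we obtain a model in which
$\cov(\cN_{\aleph_\omega})<\cov(\cN_{\aleph_n})$ for every $n<\omega$. Together
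with Theorems \ref{restr} and \ref{force}, this proves Theorem \ref{main}. We do
not have a complete description of the possible patterns for measure.

\begin{thebibliography}{F-S-S}

\bibitem[Br]{Br} J. Brendle, \emph{Cardinal invariants of the continuum and
combinatorics on uncountable cardinals}, Ann. Pure Appl. Logic 144 (2006),
43--72.

\bibitem[D-S]{DS} A. Dow and J. Stepr\=ans, \emph{The $\sigma$-linkedness of the
measure algebra}, Canad. Math. Bull. 37 (1994), 42--45.

\bibitem[Fr]{Fr} D. H. Fremlin, \emph{Measure Theory, Vol. 5: Set-theoretic
Measure Theory}, Torres Fremlin, Colchester, 2008.

\bibitem[F-S-S]{FSS} S. Fuchino, S. Shelah and L. Soukup, \emph{Sticks and
clubs}, Ann. Pure Appl. Logic 90 (1997), 57--77.

\bibitem[G-G]{GG} M. Gitik and M. Golshani, \emph{Adding a lot of Cohen reals by
adding a few I}, Trans. Amer. Math. Soc. 367 (2015), 209--229.

\bibitem[Kr]{Kr} J. Kraszewski, \emph{Properties of ideals on the generalized
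Cantor spaces}, J. Symbolic Logic 66 (2001), 1303--1320.

\bibitem[La]{La} A. Landver, \emph{Finite combinations of Baire numbers}, Israel
J. Math. 81 (1993), 289--296; arXiv:math/9209207.

\bibitem[Mi]{Mi} A. W. Miller, \emph{The Baire category theorem and cardinals of
countable cofinality}, J. Symbolic Logic 47 (1982), 275--288.

\end{thebibliography}

\end{document}
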